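\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem*{Remark}{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\title{\bf Symmetric Subgroups of Isotropic Groups:\\ Overgroups and Maximality}
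\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} We solve the maximality problem for the centralizer of an involutory automorphism in a simply connected simple algebraic group of relative rank $\geq 2$, over any field of characteristic $0$. Apart from the normalizer and parabolic subgroups, the only obstruction is a valuation at which the centralizer is anisotropic. This is deduced from a sandwich theorem for all Zariski dense overgroups.

\medskip\noindent
{\bf 2020 Mathematics Subject Classification:} 20G15, 20E28, 20G07

\medskip\noindent
{\bf Keywords:} symmetric subgroups, maximal subgroups, overgroups, valuations

\section{Introduction}

Let $G$ be a simply connected, absolutely almost simple group over a field $k$ of characteristic $0$. Let $K$ be the fixed point group of a $k$-automorphism of order $2$, and $N$ the normalizer of $K$. We study the abstract subgroups between $K(k)$ and $G(k)$. Our main theorem says that if $G$ has $k$-rank $\geq 2$ and $K$ is not a Levi subgroup of a parabolic $k$-subgroup, then
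\begin{equation}\label{main}
\begin{split}
&N(k)\text{ is a maximal subgroup of }N(k)G(k)^+\\
\Leftrightarrow~&K\text{ is isotropic over the henselization of every nontrivial valuation of }k.
\end{split}
\end{equation}
Here $G(k)^+$ is the subgroup generated by the unipotent elements of $G(k)$. It equals $G(k)$ if $G$ is quasi-split or $k$ is a number field (see \cite{gille}). The theorem also holds for the pairs $K(k)\subset K(l)$, where $l/k$ is a quadratic extension. As an example, for $n\geq 3$ the group of rational rotation matrices $SO_n(\mathbb Q)$ is maximal in $SL_n(\mathbb Q)$ if and only if $n\geq 5$.

Behind \eqref{main} is a sandwich theorem, valid for every $K$, which attaches a ring to each Zariski dense overgroup $H$ of $K(k)$. For $G=SL_n$ it provides a subring $D$ with fraction field $k$, a nonzero ideal $I$ of $D$ and a nonzero $c\in D$ such that
\[
E_n(I)\subseteq H\subseteq c^{-1}M_n(\overline D).
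\]
Here $E_n(I)$ is generated by the elementary transvections with parameter in $I$, and $\overline D$ is the integral closure of $D$.

For $k=\mathbb R$ and compact $K$ the maximality is classical; for $SO_n$ see Brauer \cite{brauer} and Noll \cite{noll}. Over general fields the problem belongs to the programme of extending the theory of maximal subgroups of finite groups of Lie type to infinite fields and rings, which is surveyed in \cite{vs}. It has been studied one family at a time. Classical pairs were treated by Dye \cite{dye}, King \cite{king}, Li \cite{li} and Bashkirov \cite{bashkirov}, and subfield subgroups of groups of Lie type by Nuzhin \cite{nuzhin}. Over commutative rings, the split pairs $Sp_{2n}\subset GL_{2n}$ and $F_4\subset E_6$ and many subsystem subgroups were treated in \cite{vp}, \cite{luzgarev} and \cite{gvozdevsky}. The usual methods start from root elements of $K(k)$, and there are none if $K$ is anisotropic. To my knowledge no criterion over general fields was known for anisotropic $K$, even for $SO_n\subset SL_n$, and the case of isotropic $K$ was open for general forms of the exceptional groups. The proof below covers all types and forms at once. In contrast to several of the papers just cited, it does not cover positive characteristic. Nor does it cover groups of rank $1$.

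Section 2 fixes notation. Section 3 collects the facts on isotropic groups, involutions and valuations that we need. In section 4 we prove the sandwich theorem and then derive \eqref{main} from it.

\section{Notation}

For elements $g,h$ and a subgroup $H$ of a group we write ${}^gh=ghg^{-1}$, ${}^gH=gHg^{-1}$, $H^g=g^{-1}Hg$ and $[g,h]=ghg^{-1}h^{-1}$. If $A$ is an additive subgroup of a vector space and $c_1,\dots,c_r$ are scalars, then $\sum_i c_iA$ is the set of all $\sum_i c_ia_i$ with $a_i\in A$.

Throughout, $k$ is a field of characteristic $0$ with algebraic closure $\bar k$. A $k$-variety is identified with its set of $\bar k$-points, and a finite dimensional $k$-vector space is also regarded as an affine space over $k$. The words dense and open refer to the Zariski topology unless stated otherwise. Gothic letters denote spaces of $k$-points. A reductive group is called isotropic if it contains a nontrivial split torus. For $m\geq 1$ the $(m-1)$-th finite difference of $t^m$ is $m!\,t+\text{const}$. Hence
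\begin{equation}\label{powers}
\{t^m\mid t\in k^*\}\text{ generates the additive group of }k\text{, for every integer }m\neq 0.
\end{equation}

Valuations are Krull valuations of arbitrary rank; we refer to \cite{ep} for their basic properties. The henselization of a valued field $k$ is denoted by $k^h$. Subrings contain $1$. The integral closure $\overline D$ of a domain $D$ in its fraction field is the intersection of the valuation rings of that field which contain $D$. If $D$ is not a field, at least one of these valuation rings is proper.

\section{Isotropic groups and their symmetric subgroups}

We first describe the groups $G$ and $K$. Then we choose a parabolic subgroup in general position with respect to $K$, determine the overgroups of $K(k)$ which are not dense, and find out when $K(k)$ is bounded.

\begin{Definition}\label{setup}
Let $l$ be either $k$ or a quadratic extension of $k$. Let $G'$ be a simply connected, absolutely almost simple $l$-group of $l$-rank $\geq 2$, and let $G$ be its Weil restriction to $k$. Thus $G(k)=G'(l)$, and $\fg=\Lie G$ is a simple Lie algebra over $k$ on which $G(k)$ acts $l$-linearly. Let $\theta$ be a $k$-automorphism of $G$ of order $2$. If $l\neq k$, we require $\theta$ to be semilinear on $\fg$ with respect to the nontrivial automorphism of $l/k$. The group $K=G^\theta$ is called a {\it symmetric subgroup}. Its normalizer is denoted by $N$, and the eigenspaces of $\theta$ on $\fg$ for $1$ and $-1$ by $\fk$ and $\fs$.
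\end{Definition}

These data are fixed from now on. If $l\neq k$, then $\fg=\fk\otimes_k l$ and $G(k)=K(l)$. An involution of an arbitrary simply connected, almost $k$-simple group of $k$-rank $\geq 2$ takes the above form after $k$ is replaced by the field of $\theta$-fixed elements in the centroid of $\fg$.

\begin{Definition}\label{roots}
Let $S$ be a maximal $k$-split torus of $G$, $M$ its centralizer and $P=MU$ a minimal parabolic $k$-subgroup with unipotent radical $U$. Set $\fu=\Lie U$. The roots of $S$ form an irreducible, possibly nonreduced root system of rank $\geq 2$, ordered by $P$. The root spaces $\fg_\alpha$ are $l$-subspaces of $\fg$. Let $W$ be the Weyl group, $w_\alpha$ the reflection in $\alpha$ and $\delta$ the highest root. Set $\fz=\fg_\delta$. The roots in $W\delta$ are called {\it long}, and the $G(k)$-conjugates of $\exp\fz$ are called {\it long root subgroups}.

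Fix $n_0\in N_G(S)(k)$ representing the longest element of $W$. The {\it big cell} is the open subset $Un_0MU\cong U\times n_0M\times U$ of $G$. We write its $k$-points as $unu'$ with $u,u'\in U(k)$ and $n\in n_0M(k)$. Note that $\Ad(n)\fz=\fg_{-\delta}$.
\end{Definition}

\begin{Lemma}\label{standard}
The following statements hold.
\begin{enumerate}[(1)]
\item The simple root spaces generate $\fu$. The centralizer of $\fu$ in $\fg$ is $\fz$. For each long root $\beta$, the image of $M(k)$ spans $\End_l(\fg_\beta)$ over $l$.
\item If $\alpha\neq\delta$ is a positive root, then $\langle\alpha,\delta^\vee\rangle\in\{0,1\}$.
\item The coroot $\delta^\vee$ is a cocharacter of $S$, and $\delta^\vee(k^*)\subseteq\langle\exp\fg_\delta,\exp\fg_{-\delta}\rangle$.
\item The $k$-points of the unipotent radicals of two opposite proper parabolic $k$-subgroups generate $G(k)^+$.
\end{enumerate}
\end{Lemma}

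\begin{proof}
For (1), extend scalars from $l$ to its algebraic closure. The nilradical of a parabolic subalgebra is generated by its part of degree $1$. Its invariants in the irreducible module $\fg$ form an irreducible module for the Levi subgroup. They contain $\fz$, so they equal $\fz$. Burnside's theorem gives the last assertion for $\delta$, and conjugation gives it for all long roots. For (2) see \cite[VI, \S1.8]{bourbaki}, for (3) see \cite[7.2]{bt1}, and for (4) see \cite[6.2]{bt2}.
\end{proof}

\begin{Lemma}\label{position}
The group $K$ is connected, reductive and unirational over $k$, and $N/K$ is finite. One can choose $P$ and $S$ such that $KP$ is open in $G$ and $\theta S=S$. For this choice the group $V=U\cap\theta U$ satisfies $V\subseteq K$ and $K\cap P\subseteq MV$.
\end{Lemma}

\begin{proof}
For the assertions on $K$ see \cite[\S8]{steinberg} and \cite[18.2]{borel}. If $g\in N$, then $\Ad(g)$ preserves $\fk$ and its orthogonal complement $\fs$ under the Killing form. So $\Ad(g)$ commutes with $\theta$, and $g\mapsto g^{-1}\theta(g)$ embeds $N/K$ in the finite center of $G$.

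By \cite{springer}, $K$ has finitely many orbits on the flag variety, so $KgP$ is open for $g$ in a nonempty open subset of $G$. Since $G(k)$ is dense, we may assume after conjugating $P$ that $KP$ is open.

The existence of a $\theta$-stable torus is proved in \cite[\S2]{hw}; here is the argument. The group $P\cap\theta P$ contains a maximal $k$-split torus $S_0$ of $G$ and equals $Z_G(S_0)\ltimes V$. Hence $\theta S_0={}^vS_0$ for a unique $v\in V(k)$. Applying $\theta$ gives $\theta(v)=v^{-1}$. So the conjugate $S$ of $S_0$ by the square root of $v$ in $V(k)$ is $\theta$-stable.

Now $K\cap P\subseteq P\cap\theta P=MV$. An element of $\fs\cap\Lie V$ is orthogonal to $\fk$ and to $\Lie P$. It is zero, because $\fk+\Lie P=\fg$. Since $\Lie V$ is $\theta$-stable, $V\subseteq K$.
\end{proof}

We fix $P$ and $S$ as in Lemma \ref{position} and set $\Omega=KP$.

\begin{Lemma}\label{pi}
There is a surjective $k$-morphism $\pi:\Omega\to U/V$ with $\pi(1)=V$ and the following property. Let $K(k)\subseteq H\subseteq G(k)$ be a subgroup, $h\in H$, $g\in G(k)$ and $u\in U(k)$. If $hg\in\Omega$ and $\pi(hg)=uV$, then
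\[
{}^u\bigl(S(k)\cap K\bigr)\subseteq H^g .
\]
\end{Lemma}

\begin{proof}
The variety $\Omega$ is the homogeneous space $(K\times P)/(K\cap P)$, and $K\cap P\subseteq MV$. Hence $xp^{-1}\mapsto pMV$, for $x\in K$ and $p\in P$, defines a surjective $k$-morphism $\pi$ from $\Omega$ to $P/MV=U/V$. If $\pi(hg)=uV$, then $hgu\in KMV=KVM=KM$. Since $M$ centralizes $S$, it follows that ${}^{hgu}s\in K\cap G(k)\subseteq H$ for all $s\in S(k)\cap K$. Thus ${}^us\in H^{hg}=H^g$.
\end{proof}

\begin{Lemma}\label{nondense}
Let $K(k)\subseteq H\subseteq G(k)$ be a subgroup which is not dense in $G$. Then either $H\subseteq N(k)$, or $H=Q(k)$ for a parabolic $k$-subgroup $Q$ with Levi subgroup $K$.
\end{Lemma}

\begin{proof}
Let $Q$ be the identity component of the closure of $H$. It contains $K$, so $\Lie Q=\fk\oplus\fq$ for a proper $K$-submodule $\fq$ of $\fs$. If $\fq=0$, then $H$ normalizes $Q=K$. Assume $\fq\neq0$.

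Let $\fr$ be any submodule of $\fs$, and $\fr^\perp$ its orthogonal in $\fs$. The subspace $[\fr,\fr^\perp]$ of $\fk$ is orthogonal to $\fk$, hence zero. If $\fr$ is nondegenerate, it follows that $\fr+[\fr,\fr]$ is an ideal of $\fg$, so $\fr=0$ or $\fr=\fs$. By complete reducibility every proper submodule of $\fs$ is therefore totally isotropic, and hence abelian. Looking at a complement, we see that every nonzero proper submodule has dimension $\frac12\dim\fs$. In particular $\fq$ is irreducible.

If $\fq'$ is a complementary submodule, then $\fq'\oplus\fk\oplus\fq$ is a grading of $\fg$ in degrees $-1,0,1$. So $Q$ is parabolic with Levi subgroup $K$, and a central $k$-cocharacter of $K$ acts on $\fq$ by the scalars $t^m$ for some $m>0$. Since $Q$ is its own normalizer, $H=K(k)\exp A$ for a nonzero $K(k)$-stable additive subgroup $A$ of $\fq$. By \eqref{powers}, $A$ is a $k$-subspace. Hence $A=\fq$.
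\end{proof}

\begin{Definition}
Fix an $l$-basis of $\fg$, chosen inside $\fk$ if $l\neq k$, and regard the maps $\Ad(g)$, $g\in G(k)$, as matrices over $l$. A subset $B$ of $G(k)$ is called {\it bounded} for a valuation of $l$ with ring $\cO$ if there is a $c\in l^*$ such that $c\Ad(g)$ has entries in $\cO$ for all $g\in B$.
\end{Definition}

In this basis $\Ad$ restricts to a matrix representation of $K$ which is defined over $k$ and has finite kernel. So the boundedness of $K(k)$ depends only on the restriction of the valuation to $k$. The next lemma is a variant, for fields which need not be henselian, of the theorem of Bruhat, Tits and Rousseau (see \cite{prasad}).

\begin{Lemma}\label{hensel}
The group $K(k)$ is bounded for some nontrivial valuation of $k$ if and only if $K$ is anisotropic over the henselization of some nontrivial valuation of $k$.
\end{Lemma}

\begin{proof}
$\Leftarrow$: Let $\cO$ be the valuation ring. Since $K$ is anisotropic, every $x\in K(k)$ is semisimple and lies in a $k$-torus $T$, which is anisotropic over $k^h$. If $\chi$ is a character of $T$, the product of its conjugates over $k^h$ is trivial. Their values at $x$ have the same valuation, so $\chi(x)$ is a unit. Thus all elements of $\Ad K(k)$ have trace in $\cO$. The $k$-span of $\Ad K(k)$ is a semisimple algebra, so its trace form is nondegenerate. Choose a basis of this algebra in $\Ad K(k)$. Then $\Ad K(k)$ lies in the $\cO$-span of the dual basis.

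$\Rightarrow$: We first show the following, for any nontrivial valuation of $k$.
\begin{itemize}
\item[$(*)$] If a $k$-torus $T\subseteq K$ is isotropic over $k^h$, then some element of $\Ad T(k)$ has an eigenvalue which is not a unit.
\end{itemize}
Let $E/k$ be a finite Galois extension splitting $T$, $w$ an extension of the valuation to $E$, and $\Delta$ its decomposition group. Then $\Delta$ fixes a cocharacter $\mu\neq 0$. By the Chinese remainder theorem there is an $e\in E^*$ with $w(e)>0$ which is a unit for all other extensions. Set $t=\prod_\sigma\sigma(\mu(e))\in T(k)$, where $\sigma$ runs over the Galois group. Then $w(\chi(t))=|\Delta|\langle\chi,\mu\rangle w(e)$ for each weight $\chi$, and this is nonzero for some $\chi$. This proves $(*)$.

Now let $K(k)$ be bounded for a nontrivial valuation $v$, with constant $c\in k^*$. It is then also bounded for every coarsening of $v$.

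\smallskip\noindent
\underline{case 1} The value group has a largest proper convex subgroup. After coarsening, $v$ is real valued. Taking powers, we see that all eigenvalues of elements of $\Ad K(k)$ are units. Suppose that $K$ is isotropic over the completion $\hat k\supseteq k^h$, and let $T'$ be an isotropic maximal $\hat k$-torus. Consider the regular semisimple elements of $\fk\otimes\hat k$ whose centralizer is $K(\hat k)$-conjugate to $T'$. By the implicit function theorem they form a nonempty $v$-adically open set, so one of them lies in $\fk$. Its centralizer is a $k$-torus which is isotropic over $\hat k$, hence over $k^h$. This contradicts $(*)$.

\smallskip\noindent
\underline{case 2} There is no largest proper convex subgroup. Then every subgroup of finite rational rank lies in a proper convex subgroup. Choose a finitely generated subfield $k_0\ni c$ over which $K$ and its representation are defined. After coarsening, $v$ is trivial on $k_0$ and still nontrivial on $k$. Let $\cO$ be its ring and $\kappa$ its residue field. Then $\Ad K(k)$ has entries in $\cO$, and $K$ extends to $\cO$ by base change from $k_0$.

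Suppose that $K$ is isotropic over $k^h$. As $\kappa$ has characteristic $0$, it lifts to a subfield of $\cO^h$ containing $k_0$, and this subfield is algebraically closed in $k^h$. So a split central torus of $K_{k^h}$ comes from one of $K_\kappa$. A proper parabolic subgroup of $K_{k^h}$ specializes to one of $K_\kappa$, by properness of the variety of parabolic subgroups. In either case $K_\kappa$ is isotropic. Take a regular semisimple element of $\Lie K_\kappa$ with isotropic centralizer, and lift it to $\cO$. The centralizer of the lift is a torus over $\cO$, and the cocharacters of its special fibre lift to $\cO^h$. So its generic fibre is isotropic over $k^h$. This again contradicts $(*)$.
\end{proof}

\section{The sandwich theorem for overgroups of symmetric subgroups}

Up to and including Theorem \ref{sandwich}, $H$ denotes a dense subgroup of $G(k)$ which contains $K(k)$.

The proof runs as follows. By Lemma \ref{pi}, each conjugate $H^g$ contains many $U(k)$-conjugates of $S(k)\cap K$. If $S\cap K$ has positive dimension, this quickly gives $H\supseteq G(k)^+$ (Lemma \ref{easy}). Otherwise we still have an involution in $S\cap K$. The product of two of its conjugates is unipotent, just as the product of two reflections with a common center is a transvection. Commutators with these unipotent elements carry the part of $H^g$ in one long root subgroup to the part in another. The ring $D$ will be the ring of scalars preserving $H\cap\exp\fz$.

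To bound $H$ in terms of $D$, we need these commutator maps to be controlled independently of $g$. Each formula for a unipotent element has denominators and is valid only on an open set of $g$'s. In Lemma \ref{patch} we remove the denominators by a localization argument in $k[G]$, of the kind used by Quillen \cite{quillen}. The bound then follows from the projectivity of $G/P$, by a covering argument familiar from the theory of local heights \cite[Ch.~6]{serre}. Playing the highest root subgroup against the Bruhat decomposition of a dense subgroup is a known technique for arithmetic groups; compare \cite{venkataramana}.

For a cocharacter $\mu\neq0$ of $S$, let $\fn_\mu$ be the subalgebra generated by the $\fg_\alpha$ with $\alpha>0$ and $\langle\alpha,\mu\rangle\neq0$. Let $U_\mu$ be the corresponding subgroup of $U$. The remaining positive root spaces preserve the span of the generators, so $\fn_\mu$ is a nonzero $M$-stable ideal of the $l$-algebra $\fu$. It meets the center of $\fu$. Hence $\fz\subseteq\fn_\mu$ by Lemma \ref{standard}(1).

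\begin{Lemma}\label{torus}
Let $\Gamma$ be a subgroup of $G(k)$ and $\mu\neq 0$ a cocharacter of $S$. If ${}^u\mu(k^*)\subseteq\Gamma$ for a dense set of $u\in U(k)$, then $U_\mu(k)\subseteq\Gamma$.
\end{Lemma}

\begin{proof}
Since $U_\mu$ is normal in $U$, we may conjugate $\Gamma$ and assume that $\mu(k^*)\subseteq\Gamma$. The abelianization of the nilpotent group $U_\mu(k)$ is $A=\fn_\mu/[\fn_\mu,\fn_\mu]$. It suffices to show that the image $B$ of $\Gamma\cap U_\mu(k)$ in $A$ is all of $A$.

The weights $m_1,\dots,m_r$ of $\mu$ on $A$ are nonzero, and $\mu$ acts trivially on $U/U_\mu$. So $u\mapsto[u,\mu(2)]$ defines a morphism $U\to A$. It is surjective, because $1-\mu(2)$ is invertible on $A$. It maps our dense set into $B$. Hence $B$ spans $A$ over $k$.

The group $B$ is stable under $\mu(k^*)$. So it is stable under a nonzero integer multiple of $\prod_{j\neq i}(\mu(2)-2^{m_j})$, which is a nonzero multiple of the projection onto the weight space $A_{m_i}$. Thus $B\cap A_{m_i}$ spans $A_{m_i}$. By \eqref{powers} it is a $k$-subspace. Hence $B=A$.
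\end{proof}

\begin{Corollary}\label{full}
If $\exp\fz\subseteq H$, then $G(k)^+\subseteq H$.
\end{Corollary}

\begin{proof}
Let $h=unu'\in H$ lie in the big cell. Then $H$ contains ${}^h\exp\fz={}^u\exp\fg_{-\delta}$ and $\exp\fz={}^u\exp\fz$. By Lemma \ref{standard}(3) it contains ${}^u\delta^\vee(k^*)$. The elements $u$ obtained in this way are dense in $U$, so $U_{\delta^\vee}(k)\subseteq H$ by Lemma \ref{torus}. The groups $U_{\delta^\vee}$ and ${}^hU_{\delta^\vee}$ are the unipotent radicals of two opposite parabolic $k$-subgroups. Now apply Lemma \ref{standard}(4).
\end{proof}

\begin{Lemma}\label{easy}
If $\theta$ does not act on $S$ by inversion, then $G(k)^+\subseteq H$.
\end{Lemma}

\begin{proof}
There is a $\theta$-fixed cocharacter $\mu\neq0$ of $S$. The set $\pi(H\cap\Omega)$ is dense in $U/V$. Moreover $(U/V)(k)=U(k)/V(k)$, and $V(k)$ is dense in $V$. So the $u\in U(k)$ with $uV\in\pi(H\cap\Omega)$ are dense in $U$. They satisfy ${}^u\mu(k^*)\subseteq H$, by Lemma \ref{pi} with $g=1$. Apply Lemma \ref{torus} and Corollary \ref{full}.
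\end{proof}

From here to the end of the proof of Lemma \ref{upper} we assume that $\theta$ inverts $S$. Then $V=1$, so $\pi$ takes values in $U$. Further, the involution $s=\delta^\vee(-1)$ lies in $S(k)\cap K$. Let $J$ be the nonempty set of simple roots which are not orthogonal to $\delta$. Since the rank is at least $2$, no simple root is proportional to $\delta$. By Lemma \ref{standard}(2), $s$ acts as $-1$ on $\fg_\alpha$ for each $\alpha\in J$.

\begin{Definition}
For $\alpha\in J$ let $p_\alpha:U\to\fg_\alpha$ be the homomorphism which sends $u$ to the $\alpha$-component of $\log u$. Set $F_\alpha=2p_\alpha\circ\pi$. This is a surjective morphism $\Omega\to\fg_\alpha$ with $F_\alpha(1)=0$. For $g\in G(k)$ and a long root $\beta$ define the additive groups
\[
Y_\alpha(g)=p_\alpha\bigl(H^g\cap U(k)\bigr),\qquad
\Lambda_\beta(g)=\{x\in\fg_\beta\mid\exp x\in H^g\}.
\]
We call $\Lambda=\Lambda_\delta(1)$ the {\it level} of $H$, and we define the rings
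\[
R=\{a\in\End_l(\fz)\mid a\Lambda\subseteq\Lambda\},\qquad D=R\cap l .
\]
\end{Definition}

Let $h\in H$ and $u\in U(k)$, and let $n\in N_G(S)(k)$ represent $w\in W$. Directly from the definition,
\begin{equation}\label{equiv}
\Lambda_\beta(hg)=\Lambda_\beta(g),\qquad
\Lambda_\delta(gu)=\Lambda_\delta(g),\qquad
\Lambda_{w\beta}(g)=\Ad(n)\Lambda_\beta(gn).
\end{equation}

\begin{Lemma}\label{extract}
The following statements hold.
\begin{enumerate}[(1)]
\item Let $\alpha\in J$, $g\in G(k)$ and $h,h'\in H$ with $hg,h'g\in\Omega$. Then $F_\alpha(hg)-F_\alpha(h'g)\in Y_\alpha(g)$.
\item $\Lambda$ spans $\fz$ over $k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Set $u=\pi(hg)$ and $u'=\pi(h'g)$. By Lemma \ref{pi}, $H^g$ contains
\[
{}^us\cdot{}^{u'}s=u\cdot{}^s(u^{-1}u')\cdot u'^{-1}\in U(k).
\]
The image of this element under $p_\alpha$ is $2p_\alpha(u)-2p_\alpha(u')$.

(2) Let $\fg_1$ be the weight space of $\delta^\vee$ of weight $1$, so that $\fn_{\delta^\vee}=\fg_1\oplus\fz$. The simple root spaces have weight $0$ or $1$ and generate $\fu$. Hence $[\fg_1,\fg_1]=\fz$. The formula $u\mapsto[u,s]$ defines a morphism $U\to U_{\delta^\vee}/\exp\fz\cong\fg_1$. It is surjective, since it sends $\exp y$ to $2y$ for $y\in\fg_1$. For $u$ in the dense set $\pi(H\cap\Omega)$ we have $[u,s]\in H$. So the image of $H\cap U_{\delta^\vee}(k)$ spans $\fg_1$. If two elements of this group have images $y$ and $y'$, their commutator is $\exp[y,y']$. The assertion follows.
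\end{proof}

\begin{Lemma}\label{patch}
Let $\alpha\in J$ and $y\in\fg_\alpha$. Then there are $c_1,\dots,c_r\in k[G]$ such that
\[
y\in\sum_i c_i(g)Y_\alpha(g)\qquad\text{for all }g\in G(k).
\]
\end{Lemma}

\begin{proof}
Let $I$ be the set of all $f\in k[G]$ for which there are finitely many $c_i\in k[G]$ with $f(g)y\in\sum_i c_i(g)Y_\alpha(g)$ for all $g\in G(k)$. This is an ideal, and we must show that $1\in I$. Suppose not. Then all functions in $I$ vanish at some $g_0\in G(\bar k)$.

The set $F_\alpha(Hg_0\cap\Omega)$ is dense in $\fg_\alpha\otimes_k\bar k$. So there are $h_0,\dots,h_d\in H$, where $d=\dim_k\fg_\alpha$, such that the following holds at $g=g_0$: all $h_ig$ lie in $\Omega$, and the vectors
\[
y_i(g)=F_\alpha(h_ig)-F_\alpha(h_0g)\qquad(1\leq i\leq d)
\]
form a basis. These are open conditions on $g$, defined over $k$. Choose $f\in k[G]$ with $f(g_0)\neq0$ such that they hold wherever $f\neq0$. By Cramer's rule, $y=\sum_i b_i(g)y_i(g)$ on this open set, with $b_i\in k[G][1/f]$. Choose $e\geq 1$ such that all $c_i=f^eb_i$ lie in $fk[G]$.

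Let $g\in G(k)$. If $f(g)\neq0$, then $f(g)^ey\in\sum_i c_i(g)Y_\alpha(g)$ by Lemma \ref{extract}(1). If $f(g)=0$, this is trivially true. Hence $f^e\in I$, which contradicts $f(g_0)\neq0$.
\end{proof}

\begin{Definition}
Let $\beta,\gamma$ be long roots. For $g\in G(k)$ let $R_{\beta,\gamma}(g)$ be the group of all $l$-linear maps $\fg_\beta\to\fg_\gamma$ which send $\Lambda_\beta(g)$ into $\Lambda_\gamma(g)$. An $l$-linear map $T:\fg_\beta\to\fg_\gamma$ is called {\it uniform} if there are $c_1,\dots,c_r\in k[G]$ such that $T\in\sum_i c_i(g)R_{\beta,\gamma}(g)$ for all $g\in G(k)$.
\end{Definition}

Identity maps and composites of uniform maps are uniform. By \eqref{equiv}, so is the conjugate of a uniform map by an element $n\in N_G(S)(k)$: one replaces $c_i(g)$ by $c_i(gn)$.

\begin{Lemma}\label{transport}
Let $\beta,\gamma$ be long roots. The kernels of the uniform maps $\fg_\beta\to\fg_\gamma$ have intersection $0$, and their images span $\fg_\gamma$.
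\end{Lemma}

\begin{proof}
The sum of the images is an $M(k)$-stable $l$-subspace. By Lemma \ref{standard}(1), the second assertion therefore follows from the first. Write $\beta\to\gamma$ if the first assertion holds. This relation is reflexive, transitive and $W$-invariant. Since the simple reflections generate $W$, it suffices to prove $w_\alpha\delta\to\delta$ for all simple roots $\alpha$. If $\alpha\notin J$, then $w_\alpha\delta=\delta$. So let $\alpha\in J$. Then $\beta=w_\alpha\delta=\delta-m\alpha$ with $m\geq1$, and $\beta$ is positive because $\delta$ is not proportional to $\alpha$. Consider the maps
\[
T(y_1,\dots,y_m)=\ad y_1\cdots\ad y_m:\fg_\beta\to\fz\qquad(y_j\in\fg_\alpha).
\]

Let $0\neq x\in\fg_\beta$. By Lemma \ref{standard}(1), every nonzero vector in a positive root space other than $\fz$ has a nonzero bracket with a vector from some simple root space. Applying this repeatedly to $x$, we reach a nonzero element of $\fz$. The simple roots used add up to $m\alpha$, so all of them equal $\alpha$. Thus $T(y_1,\dots,y_m)x\neq0$ for suitable $y_j$.

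It remains to show that these maps are uniform. If $a,b\in\fu$ have components only in heights $\geq i$ and $\geq j$ respectively, then $\log[\exp a,\exp b]\equiv[a,b]$ modulo terms of height $>i+j$. As $\delta$ is the only root of maximal height, it follows that
\[
[u_1,[u_2,\dots,[u_m,\exp x]\dots]]=\exp\bigl(T(p_\alpha(u_1),\dots,p_\alpha(u_m))\,x\bigr)
\]
for all $u_j\in U(k)$ and $x\in\fg_\beta$. Hence $T(y_1,\dots,y_m)\in R_{\beta,\delta}(g)$ whenever all $y_j$ lie in $Y_\alpha(g)$. For arbitrary $y_j\in\fg_\alpha$, apply Lemma \ref{patch} to each $y_j$ and expand by multilinearity.
\end{proof}

Let $h=unu'\in H$ lie in the big cell. By \eqref{equiv} we have $\Lambda_\delta(u)=\Lambda$ and $\Lambda_{-\delta}(u)=\Ad(n)\Lambda_\delta(h)=\Ad(n)\Lambda$. So if $T:\fg_{-\delta}\to\fz$ is uniform, with functions $c_i$, then
\begin{equation}\label{loop}
T\circ\Ad(n)|_{\fz}\in\sum_i c_i(u)R .
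\end{equation}
The point is that the functions $c_i$ do not depend on $h$.

\begin{Lemma}\label{forms}
The dual space of $\End_l(\fz)$ is spanned by finitely many $l$-linear forms $\varphi_j$ such that $\varphi_j(R)\subseteq D$.
\end{Lemma}

\begin{proof}
First we show that $R$ spans $\End_l(\fz)$ over $l$. The elements $m\in M(k)$ such that $H$ meets $U(k)n_0mU(k)$ are dense in $M$. By Lemma \ref{standard}(1), their images span $\End_l(\fz)$. So by \eqref{loop} the span of $R$ contains $T\circ\Ad(n_0)\circ b$ for all uniform $T:\fg_{-\delta}\to\fz$ and all $b\in\End_l(\fz)$. These maps span $\End_l(\fz)$, because the images of the $T$'s span $\fz$.

The rest is a standard argument from the theory of prime rings with a polynomial identity. By \cite{formanek} and linearization, there is a multilinear noncommutative polynomial $f$ over $\mathbb Z$ whose values on $\End_l(\fz)$ are scalars, not all zero. Since $R$ spans, there are $r_2,\dots,r_q\in R$ such that the linear form $\varphi(a)=f(a,r_2,\dots,r_q)$ is nonzero. It maps $R$ into $R\cap l=D$, and so do the forms $a\mapsto\varphi(rar')$ with $r,r'\in R$. The common kernel of these forms is a proper two-sided ideal of $\End_l(\fz)$, hence zero.
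\end{proof}

\begin{Lemma}\label{fraction}
The fraction field $E$ of $D$ equals $l$.
\end{Lemma}

\begin{proof}
Let $\alpha\in J$ and $\beta=w_\alpha\delta$. By Lemma \ref{transport} there is a nonzero $T'\in R_{\delta,\beta}(1)$. The group $Y_\alpha(1)$ spans $\fg_\alpha$ by Lemma \ref{patch}. So, by the proof of Lemma \ref{transport}, there are $y_2,\dots,y_m\in Y_\alpha(1)$ such that the $l$-linear map
\[
\fg_\alpha\to\End_l(\fz),\qquad y\mapsto T(y,y_2,\dots,y_m)\circ T'
\]
is nonzero. It sends $Y_\alpha(1)$ into $R$. Composing with a suitable $\varphi_j$, we obtain a nonzero $l$-linear form $\psi$ on $\fg_\alpha$ with $\psi(Y_\alpha(1))\subseteq D$. Then $f=\psi\circ F_\alpha$ is a surjective $k$-morphism from $\Omega$ to the $k$-vector space $l$. By Lemma \ref{extract}(1), $f(H\cap\Omega)\subseteq D$. Hence $D$ spans $l$ over $k$, and it remains to show that $k\subseteq E$.

Choose $h\in H\cap\Omega$ at which $df\neq0$. The spaces $\Ad(h')\fk$, $h'\in H$, span a nonzero ideal of $\fg$, that is, all of $\fg$. So for some $h'\in H$ the rational function $x\mapsto f(h\cdot{}^{h'}x)$ on $K$ is not constant. Pull it back along a dominant $k$-rational map from an affine space to $K$, and restrict it to a suitable $k$-line. We obtain a nonconstant $\rho\in l(t)$ such that $\rho(a)\in D$ for all but finitely many $a\in k$.

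Let $\sigma$ be an automorphism of $\bar k$ which fixes $E$, and let $\rho^\sigma$ be obtained by applying $\sigma$ to the coefficients of $\rho$. For $a\in k$ we have
\[
\rho(a+t)=\rho^\sigma(\sigma(a)+t)
\]
for almost all $t\in\mathbb Q$, hence identically in $t$. The case $a=0$ gives $\rho^\sigma=\rho$. Therefore $\sigma(a)-a$ is a period of $\rho$. In characteristic $0$ a nonconstant rational function has no nonzero period, so $\sigma(a)=a$. As $E$ is the fixed field of all such $\sigma$, we get $a\in E$.
\end{proof}

\begin{Lemma}\label{upper}
There is a nonzero $c\in D$ such that $c\Ad(h)$ has entries in $\overline D$ for all $h\in H$.
\end{Lemma}

\begin{proof}
Consider the vectors $x\in\fg$ for which there is a nonzero $c\in D$ such that all $c\Ad(h)x$, $h\in H$, have coordinates in $\overline D$. By Lemma \ref{fraction} they form an $l$-subspace. It is $H$-stable, hence an ideal of $\fg$. So it suffices to show that it contains a given nonzero $x\in\fz$.

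Let $X=G/P$, embedded in a projective space over $k$. Call a $k$-open subset $X'\subseteq X$ {\it good} if there are finitely many regular functions $a_i$ on $X'$, defined over $l$, such that the coordinates of $\Ad(h)x$ lie in $\sum_i a_i(hP)D$ for all $h\in H$ with $hP\in X'$.

We claim that $X_0=Un_0P/P\cong U$ is good. By Lemma \ref{transport} there are finitely many uniform maps $T_\nu:\fg_{-\delta}\to\fz$ with common kernel $0$. By Lemma \ref{forms}, the forms $b\mapsto\varphi_j(T_\nu b)$ span the dual of $\Hom_l(\fz,\fg_{-\delta})$. Let $h=unu'\in H$. The coordinates of $\Ad(n)x$ are thus fixed $l$-linear combinations of the scalars $\varphi_j(T_\nu\Ad(n)|_\fz)$. By \eqref{loop} these scalars lie in $\sum_i c_i(u)D$, for finitely many fixed $c_i\in k[G]$. Finally $\Ad(h)x=\Ad(u)\Ad(n)x$, and the entries of $\Ad(u)$ are regular functions of $u$. This proves the claim.

For $h'\in H$ the set $h'X_0$ is good as well, since $\Ad(h)x=\Ad(h')\Ad(h'^{-1}h)x$. These sets cover $X$, because $H$ is dense. Open subsets of good sets are good. So there are homogeneous forms $f_1,\dots,f_q$ over $k$, of the same positive degree and without common zero on $X$, such that each $X_j=\{f_j\neq0\}$ is good. Let $a_{ji}$ be the corresponding functions.

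The morphism $(f_1:\dots:f_q):X\to\mathbb P^{q-1}$ is proper and affine, hence finite. So $a_{ji}$ is integral over $l[f_1/f_j,\dots,f_q/f_j]$. By Lemma \ref{fraction} there is a nonzero $c\in D$ such that, for all $i$ and $j$, the function $ca_{ji}$ is integral over $D[f_1/f_j,\dots,f_q/f_j]$.

Now let $h\in H$, and let $\cO\supseteq D$ be a valuation ring of $l$. Evaluate the forms on homogeneous coordinates of $hP$ and choose $j$ such that the value of $f_j$ has the least valuation. Then $hP\in X_j$, and all ratios $(f_\nu/f_j)(hP)$ lie in $\cO$. Hence $ca_{ji}(hP)\in\cO$ for all $i$, and $c\Ad(h)x$ has coordinates in $\cO$. Since $\cO$ was arbitrary, the coordinates lie in $\overline D$.
\end{proof}

\begin{Theorem}\label{sandwich}
Let $G$ and $K$ be as in Definition \ref{setup}, and let $H$ be a Zariski dense subgroup of $G(k)$ which contains $K(k)$. Then there is a subring $D$ of $l$, with fraction field $l$, such that the following hold.
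\begin{enumerate}[(1)]
\item For every long root subgroup $\exp\fz'$ there is an $l$-basis $x_1,\dots,x_d$ of $\fz'$ with
\[\exp(Dx_1+\dots+Dx_d)\subseteq H.\]
\item There is a nonzero $c\in D$ such that all matrices $\Ad(h)$, $h\in H$, have entries in $c^{-1}\overline D$.
\end{enumerate}
If $D=l$, then $G(k)^+\subseteq H$. If $D\neq l$, then $H$ is bounded for a nontrivial valuation of $l$.
\end{Theorem}

\begin{proof}
If $\theta$ does not invert $S$, take $D=l$ and use Lemma \ref{easy}. Otherwise take the ring $D$ defined above. Its fraction field is $l$ by Lemma \ref{fraction}, and (2) is Lemma \ref{upper}.

For (1) we must show that $\Lambda_\delta(g)$ contains a $D$-module which spans $\fz$, for every $g\in G(k)$. Multiplying $g$ on the left by an element of $H$, we may assume that $g=unu'$ lies in the big cell. By \eqref{equiv},
\[
\Ad(n)\Lambda_\delta(g)=\Lambda_{-\delta}(u)\supseteq\sum_{T\in R_{\delta,-\delta}(u)}T\Lambda .
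\]
The right hand side is a $D$-module. It spans $\fg_{-\delta}$ by Lemmas \ref{extract}(2) and \ref{transport}. This proves (1).

If $D=l$, then (1) and Corollary \ref{full} give $G(k)^+\subseteq H$. If $D\neq l$, then $D$ is not a field. So $\overline D$ lies in a proper valuation ring of $l$, and $H$ is bounded by (2).
\end{proof}

\begin{Remark}
For $G=SL_n$, the $n$-th powers of the entries of $h$ are polynomials in the entries of $\Ad(h)$. So Theorem \ref{sandwich} gives the inclusions stated in the introduction.
\end{Remark}

\begin{Theorem}\label{maximal}
Let $G$ and $K$ be as in Definition \ref{setup}. Every subgroup $H$ with $K(k)\subseteq H\subseteq G(k)$ is of one of the following types.
\begin{enumerate}[(1)]
\item $H\subseteq N(k)$.
\item $H=Q(k)$ for a parabolic $k$-subgroup $Q$ with Levi subgroup $K$.
\item $G(k)^+\subseteq H$.
\item $H$ is Zariski dense and bounded for a nontrivial valuation of $l$.
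\end{enumerate}
Subgroups of type (4) exist if and only if $K$ is anisotropic over the henselization of some nontrivial valuation of $k$. If $K$ is not a Levi subgroup of a parabolic $k$-subgroup, then the equivalence \eqref{main} holds.
\end{Theorem}

\begin{proof}
The list is obtained by combining Lemma \ref{nondense} and Theorem \ref{sandwich}.

Suppose that $K$ is isotropic over the henselization of every nontrivial valuation. By Lemma \ref{hensel}, $K(k)$ is unbounded for every nontrivial valuation, so type (4) does not occur. If $K$ is not a Levi subgroup, then type (2) does not occur either, and every subgroup which properly contains $N(k)$ contains $G(k)^+$. Since $G(k)^+$ is dense, it is not contained in $N(k)$. Thus $N(k)$ is maximal in $N(k)G(k)^+$.

Now suppose that $K$ is anisotropic over some such henselization. By Lemma \ref{hensel}, $K(k)$ is bounded for a nontrivial valuation of $l$, with ring $\cO$ say. So is $N(k)$, since $N/K$ is finite. Let $L_0$ be the $\cO$-span of our basis of $\fg$, and set $L=\sum_{g\in N(k)}\Ad(g)L_0$. Then $L_0\subseteq L\subseteq c^{-1}L_0$ for some $c\in l^*$. Let $H$ be the stabilizer of $L$ in $N(k)G(k)^+$. It contains $N(k)$. It is bounded while $\exp\fz$ is not, so $H\neq N(k)G(k)^+$.

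Scaling a nonzero $x\in\fz$, we can arrange that $\exp(\pm\ad x)-1$ maps $c^{-1}L_0$ into $L_0$. Then $\exp x\in H$. But $N(k)$ has no nontrivial unipotent element, because its identity component $K$ is anisotropic over $k$. So $H\neq N(k)$, and $N(k)$ is not maximal. For the same reason $K$ is not a Levi subgroup of a parabolic $k$-subgroup. By Lemma \ref{nondense}, $H$ is dense, so it is of type (4).
\end{proof}

\begin{Corollary}
Let $G$ and $K$ be as in Definition \ref{setup}, and assume that $K$ is not a Levi subgroup of a parabolic $k$-subgroup.
\begin{enumerate}[(1)]
\item If $K$ is isotropic over $k$, then $N(k)$ is maximal in $N(k)G(k)^+$.
\item If $k$ is a number field, then $N(k)$ is maximal in $G(k)$ if and only if $K$ is isotropic over $k_v$ for every finite place $v$. This holds whenever $K_{\bar k}$ has a simple factor which is not of type $A$.
\item If $k$ is real closed and $K$ is anisotropic, then $N(k)$ is maximal in $N(k)G(k)^+$ if and only if $k$ is archimedean.
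\end{enumerate}
\end{Corollary}

\begin{proof}
Statement (1) is immediate from \eqref{main}. In (2) we have $G(k)^+=G(k)$ by \cite{gille}. By the approximation argument in case 1 of Lemma \ref{hensel}, $K$ is isotropic over $k_v$ if and only if it is isotropic over the henselization at $v$. Anisotropic simple groups over nonarchimedean local fields are of type $A$ \cite[Theorem 6.5]{pr}. In (3), a henselization of $k$ is $k$ itself if the valuation ring is convex, and $\bar k$ otherwise. A proper convex valuation ring exists exactly when $k$ is not archimedean.
\end{proof}

\begin{Remark}
Let $k=\mathbb Q$, $G=SL_n$ with $n\geq3$, and $\theta(g)=(g^t)^{-1}$. If $g\in N(\mathbb Q)$, then $g^tg$ is a positive scalar of determinant $1$. So $N(\mathbb Q)=SO_n(\mathbb Q)$. The sum of $n$ squares is anisotropic over $\mathbb Q_2$ for $n\leq4$, and isotropic over every $\mathbb Q_p$ for $n\geq5$. This gives the example in the introduction. In the same way, the fixed point group of the Chevalley involution of the split group $E_8(\mathbb Q)$, which is anisotropic of type $D_8$, is a maximal subgroup of $E_8(\mathbb Q)$.
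\end{Remark}

\end{document}
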